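# A universal delay margin for symmetric Lotka–Volterra systems with infinite delay and feedback controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$-species Lotka–Volterra systems with distributed delays, feedback controls and a symmetrizable community matrix. Neither instantaneous self-limitation nor diagonal dominance is assumed. For competitive systems, every positive solution converges to a saturated equilibrium under a condition that involves only the growth rates and the delay kernels. For discrete delays the condition is $\max(b_i,b_j)(\tau_{ij}+\tau_{ji})<\log 4$, whatever the number of species and the strength of competition. The stable equilibria are then exactly the local minima of MacArthur's quadratic function. The constant $\log4$ cannot be raised above $\pi$. We prove that $\pi$ is the exact constant for the local problem, and also for global attractivity in a class of strongly competing communities of any size.

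## 1. Introduction

A single population with delayed self-limitation is described by Hutchinson's equation $z'(t)=bz(t)(1-z(t-\tau))$. Wright [24] proved that all its positive solutions tend to $1$ if $b\tau\le 3/2$. His conjecture that the exact bound is $\pi/2$ was established by van den Berg and Jaquette [22], completing the work of Bánhelyi et al. [3]. Thus one species reaches equilibrium whenever its memory is short compared with its time of growth. It is natural to ask whether a whole community obeys a rule of the same kind, or whether the tolerable delay must shrink as species are added and competition becomes stronger.

We address this question for the system

$$
\begin{cases}
x_i'(t)=x_i(t)\Big(b_i-\mu_ix_i(t)-\displaystyle\sum_{j=1}^n a_{ij}\int_0^\infty x_j(t-s)\,d\eta_{ij}(s)-c_i\int_0^\infty u_i(t-s)\,d\nu_i(s)\Big),\\[2mm]
u_i'(t)=-e_iu_i(t)+d_ix_i(t),\qquad i=1,\dots,n.
\end{cases}\tag{1.1}
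$$

Here $x_i$ is the density of species $i$, $b_i\in\mathbb R$ is its growth rate, and $u_i$ is a control. The kernels $\eta_{ij},\nu_i$ are probability measures on $[0,\infty)$. The coefficients satisfy $a_{ij}\in\mathbb R$, $d_i,e_i>0$, $\mu_i,a_{ii},c_i\ge0$ and $\mu_i+a_{ii}+c_i>0$. A *positive solution* is one with initial conditions

$$
x_i(\theta)=\varphi_i(\theta)\ge0,\quad u_i(\theta)=\psi_i(\theta)\ge0\quad(\theta\le0),\qquad \varphi_i(0),\psi_i(0)>0,\tag{1.2}
$$

where $\varphi_i,\psi_i$ are bounded and continuous. Since $\mu_i=c_i=0$ is allowed, (1.1) includes the pure-delay system

$$
x_i'(t)=x_i(t)\Big(b_i-\sum_{j=1}^n a_{ij}x_j(t-\tau_{ij})\Big),\qquad i=1,\dots,n.\tag{1.3}
$$

Our starting point is the paper of Faria and Muroya [7]. They obtained a globally attractive saturated equilibrium of (1.1) when the terms $\mu_ix_i(t)$ dominate the delayed terms in the sense of M-matrices. Their condition was weakened in [19], but it still requires $\mu_i>0$. They also recall the long-standing question of what happens without such dominance.

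That question was studied by Kuang and Smith [13], Kuang [12], and Tang and Zou [20, 21], among others. The criteria known to us require either some diagonal dominance of the interaction matrix or a bound on the delays that depends on this matrix. Dominance is natural when arbitrarily large off-diagonal delays are allowed, see Hofbauer and So [8]. However, it fails for communities of many species with overlapping niches.

In the classical models of such communities the interaction matrix is symmetric up to scaling. Without delays, MacArthur [17] observed that a quadratic function then decreases along solutions, see also [9]. Symmetric neural networks with small delays were treated by Marcus and Westervelt [18] and by Ye, Michel and Wang [25]. Their delay bounds depend on the size of the interconnection matrix.

Our main result, Theorem 3.2, gives a bound with no such dependence. For (1.3), with a non-negative symmetrizable matrix $[a_{ij}]$, every positive solution converges to a saturated equilibrium provided that

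$$
\max(b_i,b_j)\,(\tau_{ij}+\tau_{ji})<\log4\qquad\text{whenever }a_{ij}\neq0.\tag{1.4}
$$

In particular, $\max_i b_i\cdot\max_{i,j}\tau_{ij}<\log2$ suffices. The delays need not be symmetric and may vary in time. The system may have many stable equilibria, or a continuum of them. Infinite delays and controls are covered by a condition on exponential moments.

The method uses the fact that a competing population cannot grow faster than at rate $b_i$. Its past density is therefore bounded below by an exponentially weighted integral of its later losses. This allows us to compare the effect of the delays with the decrease of MacArthur's function for each pair of species separately, without estimating the size of the solution.

Hutchinson's equation shows that no constant larger than $\pi$ can replace $\log4$ in (1.4). We do not determine the best constant in general. We prove that $\pi$ is exact for the linearized equations (Theorem 4.2), and for global attractivity when growth rates and delays are equal and niches overlap strongly (Theorem 4.3).

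The paper is organized as follows. Section 2 eliminates the controls and states the hypothesis on the kernels. Section 3 constructs a Lyapunov functional and proves convergence, also for interactions of either sign. Section 4 deals with stability, extinction and sharpness. Section 5 treats two competing species.

## 2. A reduced formulation

Put $\alpha_i=c_id_i/e_i$, and let $L_i$ be the convolution of $\nu_i$ with the probability measure $e_ie^{-e_is}ds$. Define the **controlled community matrix** $M=[m_{ij}]$ and probability measures $K_{ij}$ by

$$
\begin{gathered}
m_{ij}=a_{ij},\qquad K_{ij}=\eta_{ij}\qquad(i\ne j),\\
m_{ii}=\mu_i+a_{ii}+\alpha_i,\qquad m_{ii}K_{ii}=\mu_i\delta_0+a_{ii}\eta_{ii}+\alpha_iL_i .
\end{gathered}\tag{2.1}
$$

We write $(K_{ij}*x_j)(t)=\int_0^\infty x_j(t-s)\,dK_{ij}(s)$ and $m_{ij}^-=\max(-m_{ij},0)$.

Up to and including Corollary 4.1, the measures $\eta_{ij}$, and hence $K_{ij}$, may depend on $t$ in a weakly continuous way. This includes continuous variable delays $\tau_{ij}(t)$. The dependence is not shown in the notation.

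**Definition 2.1.** System (1.1) is **competitive** if $a_{ij}\ge0$ for all $i,j$. The matrix $M$ is **symmetrizable** if there are $w_i>0$ with $w_im_{ij}=w_jm_{ji}$ for all $i,j$. In this case, **MacArthur's function** is

$$
Q(x)=\frac12\sum_{i,j}w_im_{ij}x_ix_j-\sum_iw_ib_ix_i .
$$

The scaling $(x_i,u_i)\mapsto(w_ix_i,w_iu_i)$ makes $M$ symmetric and does not change $b_i$ or $K_{ij}$. In the proofs we therefore take $w_i=1$.

The equilibria of (1.1) are given by $x_i^*(b_i-(Mx^*)_i)=0$ and $u_i^*=d_ix_i^*/e_i$. We consider only non-negative equilibria and identify them with $x^*$. As in [7, 9], $x^*$ is **saturated** if $(Mx^*)_i\ge b_i$ for all $i$. For symmetrizable $M$, these are the first-order conditions for a minimum of $Q$ on $\mathbb R^n_+$.

**Definition 2.2.** For a positive vector $r=(r_1,\dots,r_n)$, set $r_{ij}=\max(r_i,r_j)$ and

$$
\kappa^+_{ij}=\sup_t\int_0^\infty e^{r_{ij}s}\,dK_{ij}(s),\qquad
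\kappa^-_{ij}=\inf_t\int_0^\infty e^{-r_{ij}s}\,dK_{ij}(s).
$$

We say that $r$ is **admissible** if

$$
\kappa^+_{ij}\le4\kappa^-_{ji}\qquad\text{whenever }m_{ij}\ne0 .\tag{2.2}
$$

For competitive systems our hypothesis will be:

**(H)** There is an admissible vector $r$ with $r_i>b_i$ for all $i$.

**Remark 2.1.**

(a) If each $K_{ij}$ is supported in $[0,\tau_{ij}]$, then (2.2) follows from $r_{ij}(\tau_{ij}+\tau_{ji})\le\log4$. Hence (1.4) implies (H) for system (1.3), also with variable delays $0\le\tau_{ij}(t)\le\tau_{ij}$.

(b) By the Cauchy–Schwarz inequality, $\kappa_{ij}^+\kappa_{ij}^-\ge1$. So (2.2) holds if $\kappa_{ij}^+\le2$ for all $i,j$.

(c) For $i=j$ and time-independent kernels, (2.2) is linear in $K_{ii}$. It is thus enough to check it for each measure that occurs in (2.1). It always holds for $\delta_0$. If $\nu_i=\delta_{\sigma_i}$, it holds for $L_i$ exactly when $(e_i+r_i)e^{2r_i\sigma_i}\le4(e_i-r_i)$. The gain $c_id_i$ is not restricted.

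If $r$ is admissible and $\gamma=\min_i r_i$, Markov's inequality gives

$$
K_{ij}((s,\infty))\le4e^{-\gamma s}\qquad(s\ge0,\ m_{ij}\ne0).\tag{2.3}
$$

**Lemma 2.1.** *Let $r$ be admissible, and let $(x,u)$ be a positive solution of (1.1). Put*

$$
\omega=\max_j\ \sup_{\theta\le0}\ \max\Big(|\varphi_j(\theta)-\varphi_j(0)|,\ \Big|\frac{e_j}{d_j}\psi_j(\theta)-\varphi_j(0)\Big|\Big),
$$

*and redefine $x(t)=x(0)$ for $t<0$. Then, for $t\ge0$,*

$$
x_i'(t)=x_i(t)\Big(b_i-\sum_jm_{ij}(K_{ij}*x_j)(t)-h_i(t)\Big),\qquad
|h_i(t)|\le4\omega e^{-\gamma t}\sum_j|m_{ij}|.\tag{2.4}
$$

*Proof.* The redefinition changes $\int x_j(t-s)\,d\eta_{ij}(s)$ by at most $\omega\,\eta_{ij}((t,\infty))$. With the redefined $x$, let

$$
\tilde u_i(t)=d_i\int_0^\infty e^{-e_is}x_i(t-s)\,ds .
$$

This function equals $d_i\varphi_i(0)/e_i$ for $t\le0$, and satisfies the same equation as $u_i$ for $t\ge0$. Hence $|u_i(t)-\tilde u_i(t)|\le(d_i/e_i)\,\omega\min(1,e^{-e_it})$ for all $t$. It follows that the control term in (1.1) differs from $\alpha_i(L_i*x_i)(t)$ by at most

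$$
\alpha_i\omega\int_0^\infty\min(1,e^{-e_i(t-s)})\,d\nu_i(s)=\alpha_i\omega\,L_i((t,\infty)).
$$

Thus $|h_i(t)|\le\omega\sum_j|m_{ij}|K_{ij}((t,\infty))$, and (2.3) applies. ∎

Whenever (2.4) is used, $x$ is understood to be constant for $t\le0$.

**Lemma 2.2.** *If (1.1) is competitive and (H) holds, every positive solution is defined and bounded on $[0,\infty)$.*

*Proof.* From (1.1) we have $x_i'\le b_ix_i$, which gives global existence. It also gives $x_i(t-s)\ge e^{-r_is}x_i(t)$ for all $s\ge0$. By (2.2), $\kappa^-_{ii}\ge1/4$. Hence (2.4) yields $x_i'\le x_i(b_i+|h_i|-m_{ii}x_i/4)$. So $x_i$ is bounded, and then so is $u_i$. ∎

## 3. Convergence to a saturated equilibrium

In the three lemmas below, $M$ is symmetric, $r$ is admissible, and $x$ is a positive solution of (2.4) with $x_i'<r_ix_i$ for all $t\ge0$ and all $i$. Define

$$
f_i=r_ix_i-x_i'>0,\qquad \Gamma_i=\frac{(x_i')^2}{f_i},\qquad
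Z_{ij}(t)=\int_0^\infty e^{-r_iv}\,\Gamma_j(t-v)\,dv .
$$

Note that $\Gamma_j(t)=0$ for $t<0$. Since $Z_{ij}'=\Gamma_j-r_iZ_{ij}$, we have

$$
(x_iZ_{ij})'=x_i\Gamma_j-f_iZ_{ij}.\tag{3.1}
$$

The following inequality is the main tool of the paper.

**Lemma 3.1.** *For all $t,s\ge0$ and all $i,j$,*

$$
|x_i'(t)|\,|x_j(t)-x_j(t-s)|\le
\Gamma_i(t)\big(x_j(t-s)-e^{-r_{ij}s}x_j(t)\big)+\tfrac14e^{r_{ij}s}f_i(t)Z_{ij}(t).\tag{3.2}
$$

*Proof.* Let $0\le v\le s$. The product of $\Gamma_i(t)f_j(t-v)$ and $f_i(t)\Gamma_j(t-v)$ equals $x_i'(t)^2x_j'(t-v)^2$. By the inequality between the arithmetic and geometric means,

$$
|x_i'(t)x_j'(t-v)|\le e^{-r_j(s-v)}\Gamma_i(t)f_j(t-v)+\tfrac14e^{r_j(s-v)}f_i(t)\Gamma_j(t-v).
$$

We integrate over $v\in[0,s]$. For the first term on the right,

$$
\int_0^se^{-r_j(s-v)}f_j(t-v)\,dv
=\Big[e^{-r_j(s-v)}x_j(t-v)\Big]_{v=0}^{v=s}
\le x_j(t-s)-e^{-r_{ij}s}x_j(t).
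$$

For the second term, use $e^{r_j(s-v)}\le e^{r_{ij}(s-v)}\le e^{r_{ij}s}e^{-r_iv}$ and extend the integral to $[0,\infty)$. ∎

We now introduce the functional

$$
V(t)=Q(x(t))+\sum_{i,j}|m_{ij}|\,\kappa_{ji}^-\,x_i(t)Z_{ij}(t)\tag{3.3}
$$

and the quantities

$$
\Delta_i=r_i-\frac{x_i'}{x_i}-\sum_j|m_{ij}|\,K_{ij}*x_j
=r_i-b_i+h_i-2\sum_jm_{ij}^-\,K_{ij}*x_j .\tag{3.4}
$$

For a competitive system, $\Delta_i=r_i-b_i+h_i$.

**Lemma 3.2.** *For all $t\ge0$,*

$$
V'\le-\sum_i\Delta_i\Gamma_i-\sum_ih_ix_i'.\tag{3.5}
$$

*Proof.* By (2.4),

$$
(Mx)_i-b_i=-\frac{x_i'}{x_i}+\sum_jm_{ij}(x_j-K_{ij}*x_j)-h_i .\tag{3.6}
$$

Since $M$ is symmetric, the left-hand side is $\partial Q/\partial x_i$. Multiply by $x_i'$, sum over $i$, and integrate (3.2) against $K_{ij}$. This gives

$$
\frac{d}{dt}Q(x)\le-\sum_i\frac{(x_i')^2}{x_i}-\sum_ih_ix_i'
+\sum_{i,j}|m_{ij}|\Big(\Gamma_i\,(K_{ij}*x_j)-\kappa_{ij}^-\Gamma_ix_j+\tfrac14\kappa_{ij}^+f_iZ_{ij}\Big).
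$$

By (3.1), the derivative of the double sum in (3.3) is

$$
\sum_{i,j}|m_{ij}|\kappa_{ji}^-\,x_i\Gamma_j-\sum_{i,j}|m_{ij}|\kappa_{ji}^-\,f_iZ_{ij}.
$$

We add the two expressions. The terms $\kappa_{ij}^-\Gamma_ix_j$ and $\kappa_{ji}^-x_i\Gamma_j$ cancel after exchanging $i$ and $j$. The coefficient of $f_iZ_{ij}$ is non-positive by (2.2). Finally, $(x_i')^2/x_i=\Gamma_i(r_i-x_i'/x_i)$, and (3.5) follows from (3.4). ∎

To obtain convergence to a single point, we use the gradient inequality of Łojasiewicz [15]. It states that if $P$ is a real polynomial and $\bar y\in\mathbb R^n$, there are a ball $B$ centred at $\bar y$ and constants $\theta\in(0,\frac12]$, $C>0$ such that

$$
|P(y)-P(\bar y)|^{1-\theta}\le C|\nabla P(y)|,\qquad y\in B.\tag{3.7}
$$

Its use for equations with memory is well established, see e.g. [5]. We apply it with

$$
y_i=2\sqrt{x_i},\qquad P(y)=Q(y_1^2/4,\dots,y_n^2/4).
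$$

**Lemma 3.3.** *Let $R,\varepsilon>0$ and $0\le t_1<t_2$. Suppose that $\omega\le R$ and that, for all $i$,*

$$
x_i\le R\ \text{ and }\ r_i-x_i'/x_i\ge\varepsilon\ \text{ on }[0,t_2],\qquad \Delta_i\ge\varepsilon\ \text{ on }[t_1,t_2].
$$

*Put*

$$
W(t)=\sum_i\int_0^te^{-\gamma(t-s)}\Gamma_i(s)\,ds,\qquad D=\sum_i\Gamma_i+W+\omega^2e^{-\gamma t}.
$$

*(i) There are positive constants $\Lambda,c,C$, depending only on $R$, $\varepsilon$, $r$ and the system, such that $U=V+\frac\varepsilon2W+\Lambda\omega^2e^{-\gamma t}$ satisfies, on $[t_1,t_2]$,*

$$
U'\le-cD,\qquad 0\le U-P(y)\le C(W+\omega^2e^{-\gamma t}),\qquad |y'|^2+|\nabla P(y)|^2\le CD.\tag{3.8}
$$

*(ii) Let $\bar y,B,\theta$ be as in (3.7). If $y(t)\in B$ and $U(t)\ge P(\bar y)$ on $[t_1,t_2]$, then*

$$
\int_{t_1}^{t_2}|y'|\,dt\le C'\big(U(t_1)-P(\bar y)\big)^\theta,\tag{3.9}
$$

*where $C'$ depends in addition only on the constants in (3.7).*

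*Proof.* (i) By (2.4) and the assumptions, $x_i'/x_i$, $f_i$, $\Gamma_i$ and $D$ are bounded on $[0,t_2]$ by constants of the stated kind. Moreover,

$$
|h_ix_i'|\le\frac\varepsilon4\Gamma_i+\frac{f_ih_i^2}{\varepsilon}\le\frac\varepsilon4\Gamma_i+C\omega^2e^{-\gamma t}.
$$

Since $W'=\sum_i\Gamma_i-\gamma W$, Lemma 3.2 gives the first inequality in (3.8) for $\Lambda$ large. The second follows from $0\le Z_{ij}\le W$.

For the third, note first that $(y_i')^2=\Gamma_i(r_i-x_i'/x_i)\le C\Gamma_i$. Next, by (2.3) and the Cauchy–Schwarz inequality, for $m_{ij}\neq0$ we have

$$
|x_j(t)-(K_{ij}*x_j)(t)|\le4\int_0^te^{-\gamma v}|x_j'(t-v)|\,dv\le C\sqrt{W(t)} .
$$

As $\partial P/\partial y_i=\sqrt{x_i}\,((Mx)_i-b_i)$, formula (3.6) gives $|\nabla P(y)|\le C\sqrt D$.

(ii) Write $G=U-P(\bar y)\ge0$. Since $D$ is bounded and $1-\theta\ge\frac12$, inequalities (3.7) and (3.8) give

$$
G^{1-\theta}\le|P(y)-P(\bar y)|^{1-\theta}+(U-P(y))^{1-\theta}\le C\sqrt D .
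$$

Thus, while $G>0$,

$$
-(G^\theta)'\ge\theta cD\,G^{\theta-1}\ge c'\sqrt D\ge c''|y'|
$$

for some $c',c''>0$. If $G$ reaches $0$, it stays there, and from then on $D=0$ and $y'=0$. Integration gives (3.9). ∎

We first state the result for interactions of either sign.

**Theorem 3.1.** *Assume that $M$ is symmetrizable. Let $(x,u)$ be a bounded positive solution of (1.1), with $\limsup_{t\to\infty}x_j(t)\le X_j$ for all $j$. Suppose that there is an admissible vector $r$ such that*

$$
r_i>b_i+2\sum_jm_{ij}^-X_j,\qquad i=1,\dots,n.\tag{3.10}
$$

*Then $(x(t),u(t))$ converges to a saturated equilibrium as $t\to\infty$.*

*Proof.* Let $2\varepsilon$ be the smallest difference between the two sides of (3.10). By (2.3), $\limsup_{t\to\infty}(K_{ij}*x_j)(t)\le X_j$ whenever $m_{ij}\ne0$. So (3.4) gives $r_i-x_i'/x_i\ge\Delta_i\ge\varepsilon$ for large $t$.

Translate time so that $r_i-x_i'/x_i\ge\varepsilon$ for all $t\ge0$, and apply Lemma 2.1 to the translated solution. Again $\Delta_i\ge\varepsilon$ for $t\ge t_0$, for some $t_0$. Hence Lemma 3.3 applies on all intervals $[t_1,t_2]\subset[t_0,\infty)$, with the same constants.

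The function $U$ is non-increasing for $t\ge t_0$ and bounded below. Let $U_\infty$ be its limit. By (3.8), each $\Gamma_i$ is integrable. Therefore $W(t)\to0$ and $P(y(t))\to U_\infty$.

Let $\bar y$ be a limit point of $y(t)$. Then $P(\bar y)=U_\infty\le U(t)$ for $t\ge t_0$. Let $\varrho$ be the radius of the ball $B$ in (3.7), and choose $t_1\ge t_0$ with

$$
|y(t_1)-\bar y|+C'(U(t_1)-U_\infty)^\theta<\varrho/2 .
$$

By (3.9), $y(t)$ cannot leave $B$ after time $t_1$, and $\int_{t_1}^\infty|y'|\,dt<\infty$. Thus $x(t)$ converges to some $x^*\ge0$, and $u_i(t)\to d_ix_i^*/e_i$.

Finally, $x_i'/x_i\to b_i-(Mx^*)_i$. This limit cannot be positive, because $x_i$ is bounded. It must be zero if $x_i^*>0$. Hence $x^*$ is a saturated equilibrium. ∎

When some interactions are cooperative, explicit bounds $X_j$ are provided by the proof of the dissipativity criterion in [7, Section 3], under the hypotheses given there. For competitive systems, (3.10) does not involve the $X_j$. Together with Lemma 2.2 and Remark 2.1(a), this proves our main result.

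**Theorem 3.2.** *Assume that (1.1) is competitive, $M$ is symmetrizable and (H) holds. Then every positive solution converges to a saturated equilibrium.*

*In particular, this holds for system (1.3) under condition (1.4), for every $n$ and every non-negative symmetrizable matrix $[a_{ij}]$ with positive diagonal.*

**Remark 3.1.** For a symmetric non-negative matrix $M$ and a positive vector $x$, one has the classical inequality

$$
\sum_{i,j}m_{ij}|v_i||v_j|\le\sum_i\frac{(Mx)_i}{x_i}\,|v_i|^2 .\tag{3.11}
$$

It underlies the multiplicative algorithms of Lee and Seung [14]. Lemma 3.1 is a substitute for (3.11) when the two factors are taken at different times. In discrete time, a quadratic Lyapunov function for the planar Ricker map was given by Baigent et al. [2]. For the undelayed selection equation, convergence to a single equilibrium is proved in [16].

## 4. Stability, extinction and sharp thresholds

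Stability refers to positive solutions, with initial data measured in the supremum norm. An equilibrium is *globally asymptotically stable* (GAS) if it is stable and attracts all positive solutions.

The next result shows that MacArthur's minimum principle survives the delays. The analogous statement for analytic gradient ODEs is due to Absil and Kurdyka [1].

**Theorem 4.1.** *Under the assumptions of Theorem 3.2, an equilibrium $x^*$ is stable if and only if it is a local minimum of $Q$ on $\mathbb R^n_+$.*

*Proof.* Suppose that $x^*$ is a local minimum, and put $\bar y_i=2\sqrt{x_i^*}$. Take an arbitrarily small ball $B$ centred at $\bar y$ on which (3.7) holds and $P\ge P(\bar y)$. Let $2\varepsilon=\min_i(r_i-b_i)$.

If the initial data are close to $(x^*,u^*)$, then $\omega$ is small. Hence $\Delta_i=r_i-b_i+h_i\ge\varepsilon$ for all $t\ge0$. As long as $y(t)$ stays in $B$, we have $U\ge P(y)\ge P(\bar y)$, and (3.9) gives

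$$
|y(t)-y(0)|\le C'\big(Q(x(0))+\Lambda\omega^2-Q(x^*)\big)^\theta .
$$

The right-hand side tends to $0$ as the initial data tend to $(x^*,u^*)$. So $y(t)$ never leaves $B$ if the data are close enough. Also,

$$
|u_i(t)-u_i^*|\le\max\Big(|u_i(0)-u_i^*|,\ \frac{d_i}{e_i}\sup_{s\ge0}|x_i(s)-x_i^*|\Big).
$$

This proves stability.

For the converse, observe that $Q(x)=-\frac12b\cdot x$ at every equilibrium. If two equilibria $x,z$ have the same support, then $b\cdot x=x\cdot Mz=b\cdot z$. So $Q$ takes finitely many values on the set of equilibria. Hence $x^*$ has a closed neighbourhood $\mathcal N$ in which every equilibrium satisfies $Q=Q(x^*)$.

If $x^*$ is not a local minimum, there are positive vectors $\xi$ arbitrarily close to $x^*$ with $Q(\xi)<Q(x^*)$. Take the constant initial data $\varphi_i=\xi_i$, $\psi_i=d_i\xi_i/e_i$. Then $h_i=0$, and Lemma 3.2 gives $Q(x(t))\le V(t)\le V(0)=Q(\xi)$. By Theorem 3.2 this solution converges to an equilibrium, which must lie outside $\mathcal N$. So $x^*$ is unstable. ∎

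Recall that $M$ is a P-matrix if all its principal minors are positive. For symmetrizable $M$, this means that $Q$ is strictly convex.

**Corollary 4.1.** *Under the assumptions of Theorem 3.2, suppose that there is only one saturated equilibrium $x^*$, which is the case if $M$ is a P-matrix. Then $x^*$ is GAS. In particular, exactly the species with $x_i^*=0$ become extinct.*

*Proof.* Since $M$ is non-negative with positive diagonal, $Q$ attains its minimum on $\mathbb R^n_+$. A minimizer is a saturated equilibrium, and there is no other saturated equilibrium if $Q$ is strictly convex. Now apply Theorems 3.2 and 4.1. ∎

Stability is thus obtained also for equilibria on the boundary of the cone, including those for which linearization is inconclusive.

**Example 4.1.** Let $z_1,\dots,z_n$ be distinct niche positions and $a_{ij}=\exp(-|z_i-z_j|^2)$. This matrix is positive definite. For closely packed species it is nearly singular, and for large $n$ it is far from diagonally dominant. By Corollary 4.1, system (1.3) has a GAS saturated equilibrium whenever $\max_ib_i\cdot\max_{i,j}\tau_{ij}<\log2$, for every $n$ and every packing.

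We now examine how far the hypotheses can be relaxed. First, without symmetrizability there is no universal margin, even for three species.

**Example 4.2.** Let $1<a<2$ and consider, with indices modulo $3$,

$$
x_i'(t)=x_i(t)\big(1-x_i(t-\tau)-ax_{i+1}(t-\tau)\big).
$$

The matrix $M+M^T$ is positive definite, so the positive equilibrium is GAS for $\tau=0$ [9]. Its characteristic function has the factor $\lambda+\zeta e^{-\lambda\tau}$, where $\zeta=(1+ae^{2\pi \mathrm i/3})/(1+a)$. This factor has the root $-\mathrm i|\zeta|$ at

$$
\tau_0=\frac{\pi/2-\arg\zeta}{|\zeta|}.
$$

Since $d\lambda/d\tau=-\lambda^2/(1+\lambda\tau)$, roots cross the imaginary axis only from left to right. So the equilibrium is unstable for $\tau>\tau_0$, and $\tau_0\to0$ as $a\to2$.

Next, consider equal growth rates $b>0$ and equal delays:

$$
x_i'(t)=x_i(t)\Big(b-\sum_jm_{ij}x_j(t-\tau)\Big).\tag{4.1}
$$

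If $x^*\ne0$ is an equilibrium and $z$ solves Hutchinson's equation, then $z(t)x^*$ solves (4.1). For $b\tau>\pi/2$ this gives a non-constant periodic solution, by a theorem of Jones [11]. Hence the constant in (1.4) cannot exceed $\pi$. At $b\tau=\pi/2$, the numbers $\pm\mathrm ib$ are characteristic roots, so the constant in the following theorem is optimal.

**Theorem 4.2.** *Assume that (1.1) is autonomous and competitive, $c_i=0$ for all $i$, $M$ is symmetrizable, and each $K_{ij}$ is supported in $[0,\tau_{ij}]$. Let $b=\max_ib_i$, and suppose that*

$$
b\,(\tau_{ij}+\tau_{ji})<\pi\qquad\text{whenever }m_{ij}\ne0 .
$$

*Then no equilibrium $x^*$ has a non-zero purely imaginary characteristic root. If, in addition, the principal submatrix of $M$ on the support of $x^*$ is non-singular, then the number of characteristic roots with positive real part is the same as for the system without delays.*

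*Proof.* The absent species contribute only the real roots $b_i-(Mx^*)_i$, which do not depend on the delays. So we may assume that $x^*>0$. A number $\lambda$ is a characteristic root when there is $v\ne0$ with

$$
\lambda\frac{v_k}{x_k^*}+\sum_lm_{kl}\widehat K_{kl}(\lambda)v_l=0\quad(1\le k\le n),\qquad
\widehat K_{kl}(\lambda)=\int_0^\infty e^{-\lambda s}\,dK_{kl}(s).\tag{4.2}
$$

If $\operatorname{Re}\lambda\ge0$, choosing $k$ that maximizes $|v_k|/x_k^*$ gives $|\lambda|\le(Mx^*)_k\le b$.

Suppose that $\lambda=\mathrm i\beta$ with $0<\beta\le b$. Let $T<\pi/b$ be the largest value of $\tau_{kl}+\tau_{lk}$ with $m_{kl}\ne0$, and put $\chi=\tan(\beta T/4)$. By convexity of the tangent on $[0,\pi/4]$,

$$
\chi<\tan\frac{\pi\beta}{4b}\le\frac\beta b .\tag{4.3}
$$

Multiply (4.2) by $(\chi-\mathrm i)\bar v_k$, sum over $k$ and take real parts. Using the symmetry of $M$, we obtain

$$
\beta\sum_k\frac{|v_k|^2}{x_k^*}=-\operatorname{Re}\sum_{k,l}m_{kl}B_{kl}\bar v_kv_l,\qquad
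B_{kl}=\tfrac12\Big[(\chi-\mathrm i)\widehat K_{kl}(\mathrm i\beta)+(\chi+\mathrm i)\widehat K_{lk}(-\mathrm i\beta)\Big].
$$

The number $B_{kl}$ is the average, with respect to $dK_{kl}(s)\,dK_{lk}(s')$, of

$$
e^{\mathrm i\beta(s'-s)/2}(\chi\cos\vartheta-\sin\vartheta),\qquad \vartheta=\frac{\beta(s+s')}{2}\in\Big[0,\frac{\beta T}{2}\Big].
$$

Since $\chi\cos\vartheta-\sin\vartheta=\sin(\beta T/4-\vartheta)/\cos(\beta T/4)$, we get $|B_{kl}|\le\chi$. Inequality (3.11) now gives $\beta\le\chi b$, which contradicts (4.3).

For the last assertion, multiply all delays by a parameter in $[0,1]$. The roots in the closed right half-plane stay bounded. None lies on the imaginary axis, because $\lambda=0$ is excluded by non-singularity. By Rouché's theorem their number is constant. ∎

A local bound of the same size is known for congestion control, where the matrix and the delays have a special structure given by the routes of a network, see [10, 23]. In Theorem 4.2 the delays of different pairs are unrelated, and $M$ may be indefinite.

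Finally, we show that Wright's constant is the exact global threshold for communities of any size with strongly overlapping niches. We use the following fact about Hutchinson's equation.

**(W)** If $0<b\tau\le\pi/2$, the equilibrium $1$ of $z'(t)=bz(t)(1-z(t-\tau))$ is GAS.

Global attractivity is the computer-assisted theorem of [3, 22]. Stability follows by linearization for $b\tau<\pi/2$, and from the sign of the Hopf coefficient computed in [6] for $b\tau=\pi/2$. Fact (W) is used only in the next theorem.

**Theorem 4.3.** *Let $M$ be symmetric and positive definite, with positive entries satisfying $\max_{i,j}m_{ij}\le\frac32\min_{i,j}m_{ij}$. Let $x^*$ be the saturated equilibrium of (4.1), where $b,\tau>0$. If $b\tau\le\pi/2$, every positive solution converges to $x^*$. If $b\tau>\pi/2$, there is a non-constant periodic solution with the same support as $x^*$.*

*In particular, a positive equilibrium is globally attractive if and only if $b\tau\le\pi/2$.*

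*Proof.* The periodic solution was found above. For the convergence, rescale so that $b=1$, $1\le m_{ij}\le\frac32$ and $\tau\le\pi/2$. Put

$$
N=\sum_ix_i,\qquad p=x/N,\qquad c(t)=p(t)\cdot Mp(t-\tau)\in[1,\tfrac32].
$$

For $t\ge\tau$,

$$
N'(t)=N(t)\big(1-c(t)N(t-\tau)\big),\qquad
p_i'(t)=-N(t-\tau)\,p_i(t)\big((Mp(t-\tau))_i-c(t)\big).\tag{4.4}
$$

Since $N'\le N$, we have $N'\le N(1-e^{-\tau}N)$, so $N$ is bounded. Hence $N'\ge-\ell N$ for some $\ell>0$. It follows that $N'\ge N(1-\frac32e^{\ell\tau}N)$ for large $t$, so $N$ is also bounded away from $0$.

*Claim 1. The function $S(t)=\int_{t-\tau}^tN(s)\,ds$ satisfies $S(t)\le e^\tau-1<4$ for large $t$.*

For $t\ge3\tau$ and $s\in[t-\tau,t]$, equation (4.4) gives

$$
N(s)\le N(s-\tau)\,e^{\tau-S(s-\tau)}\le e^\tau N(s-\tau)\exp\Big(-\int_{t-\tau}^sN(v-\tau)\,dv\Big).\tag{4.5}
$$

Integrating in $s$, we get $S(t)\le e^\tau(1-e^{-S(t-\tau)})$. If $S'(t)=N(t)-N(t-\tau)\ge0$, then (4.5) forces $S(t-\tau)\le\tau$, and so $S(t)\le e^\tau-1$. Thus, once $S\le e^\tau-1$ holds, it holds for all later times.

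If it never holds, then (4.5) gives $N(t)\le e^{\tau+1-e^\tau}N(t-\tau)$ for large $t$. This implies $N\to0$, which is impossible. Since $e^{\pi/2}<5$, the claim follows.

*Claim 2. We have $p'(t)\to0$, and $c(t)$ has a limit $c_\infty$.*

Let

$$
q=\tfrac12p\cdot Mp,\qquad J(t)=\frac1{N(t-\tau)}\sum_i\frac{p_i'(t)^2}{p_i(t)} .
$$

Since $\sum_ip_i'=0$, equation (4.4) gives

$$
q'(t)=-J(t)+\int_{t-\tau}^tp'(t)\cdot Mp'(s)\,ds .\tag{4.6}
$$

By the Cauchy–Schwarz inequality, $\|p'(t)\|_1^2\le N(t-\tau)J(t)$. In $p'(t)\cdot Mp'(s)$ we may subtract $\frac54$ from every entry of $M$. Therefore

$$
|p'(t)\cdot Mp'(s)|\le\tfrac14\|p'(t)\|_1\|p'(s)\|_1\le\tfrac18\big(J(t)N(s-\tau)+J(s)N(t-\tau)\big).
$$

By Claim 1 and Fubini's theorem, for $t_0$ large and all $t_1>t_0$,

$$
\int_{t_0}^{t_1}\!\int_{t-\tau}^t|p'(t)\cdot Mp'(s)|\,ds\,dt\le\frac{e^\tau-1}{4}\int_{t_0-\tau}^{t_1}J(t)\,dt .
$$

The factor on the right is less than $1$, and $q$ is bounded. So (4.6) shows that $J$ is integrable, and then that $q'$ is integrable. Hence $q$ converges and $p'\in L^2$. By (4.4), $p'$ is uniformly continuous, so $p'\to0$. Finally $c(t)-2q(t)\to0$, which proves the claim.

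*Claim 3. We have $N(t)\to1/c_\infty$.*

By the Arzelà–Ascoli theorem, every sequence $t_k\to\infty$ has a subsequence along which $c_\infty N(t_k+\cdot)$ converges locally uniformly. The limit $z$ solves Hutchinson's equation on $\mathbb R$, and it is bounded and bounded away from $0$. Its segments therefore lie in a compact set of positive functions. By (W), the equilibrium $1$ attracts this set uniformly. So $z\equiv1$, which proves the claim.

Claims 2 and 3 and equation (4.4) give $x'(t)\to0$. Hence every limit point of $x(t)$ is an equilibrium. There are finitely many equilibria, because $M$ is positive definite, and the set of limit points is connected. So $x(t)$ converges. As in the proof of Theorem 3.1, the limit is saturated, and hence equals $x^*$. ∎

**Remark 4.1.** Theorems 4.2 and 4.3 suggest a version of Wright's conjecture for communities: for constant delays, Theorem 3.2 should hold with $\pi$ in place of $\log4$ in (1.4). We have not proved this. Our results place the optimal universal constant in the interval $[\log4,\pi]$.

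## 5. The two-species competition system

For two species that compete with each other, symmetrizability is automatic: take $w_1=a_{21}$ and $w_2=a_{12}$. Consider, for $\{i,j\}=\{1,2\}$,

$$
\begin{cases}
x_i'(t)=x_i(t)\big(b_i-\mu_ix_i(t)-a_{ii}x_i(t-\tau_{ii})-a_{ij}x_j(t-\tau_{ij})-c_iu_i(t-\sigma_i)\big),\\
u_i'(t)=-e_iu_i(t)+d_ix_i(t),
\end{cases}\tag{5.1}
$$

with $b_1,b_2,a_{12},a_{21}>0$ and the other coefficients as in (1.1). By Remark 2.1, hypothesis (H) holds if

$$
\begin{gathered}
\max(b_1,b_2)(\tau_{12}+\tau_{21})<\log4,\qquad b_i\tau_{ii}<\log2\quad(i=1,2),\\
(e_i+b_i)e^{2b_i\sigma_i}<4(e_i-b_i)\quad\text{whenever }c_i>0 .
\end{gathered}\tag{5.2}
$$

Put $p_1=b_1m_{22}-b_2a_{12}$ and $p_2=b_2m_{11}-b_1a_{21}$. The origin is not saturated. The equilibrium $E_1=(b_1/m_{11},0)$ is saturated exactly when $p_2\le0$, and $E_2=(0,b_2/m_{22})$ exactly when $p_1\le0$. A positive equilibrium $E^*$ satisfies $(\det M)E^*=(p_1,p_2)$, and we have $m_{11}p_1+a_{12}p_2=b_1\det M$.

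**Proposition 5.1.** *Consider (5.1), and assume (5.2).*

*(i) If $p_1,p_2>0$, there is a positive equilibrium, and it is GAS.*

*(ii) If $p_1>0\ge p_2$, then $E_1$ is GAS. If $p_2>0\ge p_1$, then $E_2$ is GAS.*

*(iii) If $p_1,p_2<0$, then $E_1$ and $E_2$ are asymptotically stable, $E^*$ is unstable, and every positive solution converges to one of these three points.*

*(iv) If $p_1=p_2=0$, every positive solution converges to a point of the segment joining $E_1$ and $E_2$.*

*Proof.* In (i) and (ii) there is only one saturated equilibrium, and Corollary 4.1 applies. In (iii) we have $\det M<0$, so $E^*$ is a saddle point of $Q$, while $E_1$ and $E_2$ are strict local minima on $\mathbb R^2_+$. Theorems 3.2 and 4.1 give the result. In (iv) the segment is the set of saturated equilibria, and Theorem 3.2 applies. ∎

For comparison, take $\mu_i=c_i=0$ and normalize the system so that $a_{ii}=b_i$. Let $a=\max(a_{12}/b_1,a_{21}/b_2)$. A criterion of Tang and Zou [20] gives global attractivity if

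$$
a<1\qquad\text{and}\qquad b_i\tau_{ii}\le\frac{3(1-a)}{2(1+a)},\quad i=1,2.
$$

It allows arbitrary off-diagonal delays, and it is better than (5.2) for weak competition. However, its bound tends to $0$ as $a\to1$, whereas (5.2) is the same for all $a>0$. For the undelayed problem with any number of species, compare Corollary 4.1 with [4].

**Example 5.1.** In (5.1), let $b_i=a_{ii}=1$, $\mu_i=0$, $a_{12}=3$ and $a_{21}=2$, and let all four delays $\tau_{ij}$ be smaller than $\log2$.

Without controls we are in case (iii). Every positive solution converges to $(1,0)$, to $(0,1)$, or to the unstable equilibrium $(\frac25,\frac15)$.

Now add controls with $e_i=2$, $c_id_i=6$ and $\sigma_i=0$. Then (5.2) holds, and

$$
M=\begin{bmatrix}4&3\\2&4\end{bmatrix}.
$$

By case (i), the equilibrium $E^*=(\frac1{10},\frac15)$ is GAS. The controls turn competitive exclusion into global coexistence, although neither species has any instantaneous self-limitation.
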